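\documentclass{article}
\usepackage[a4paper,left=2.8cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{Definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\title{Short proofs for the unilateral 2-linkage problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\bf unilaterally 2-linked} if any two disjoint pairs of vertices can be joined by two disjoint directed paths, one for each pair, with no condition on their directions. Bang-Jensen, Chen, Cheng and Yan proved, by a long case analysis, that 4-strong split digraphs have this property. We derive their theorem from Menger's theorem in half a page. The same idea shortens and improves two of their other results: connectivity 5 suffices for co-bipartite digraphs, which is sharp and answers a question of theirs, and connectivity 13 suffices for digraphs of independence number at most 2. The earlier bounds were 6 and 16. We also give a condensed proof of their theorem on semicomplete multipartite digraphs.
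\end{abstract}

\noindent{\bf Keywords:} Unilateral linkages; Menger's theorem; split digraph; semicomplete multipartite digraph; co-bipartite digraph; independence number

\section{Introduction}

We follow \cite{book} for terminology not defined here. A (di)graph is {\bf $k$-linked} if, whenever $s_1,\ldots,s_k,t_1,\ldots,t_k$ are distinct vertices, it contains disjoint paths $P_1,\ldots,P_k$ with $P_i$ running from $s_i$ to $t_i$.

In undirected graphs this property follows from high connectivity: by a theorem of Thomas and Wollan \cite{TW}, connectivity $10k$ is enough. In digraphs, Thomassen \cite{Thomassen} showed that no connectivity is enough, even for $k=2$. Positive results therefore need some restriction on the digraph.

A digraph is {\bf semicomplete} if any two of its vertices are adjacent. A {\bf split digraph} $D=(V_1,V_2;A)$ has its vertex set partitioned into an independent set $V_1$ and a set $V_2$ inducing a semicomplete digraph. A digraph is {\bf co-bipartite} if its vertex set can be partitioned into two sets that induce semicomplete digraphs, and {\bf semicomplete multipartite} if its underlying graph is complete multipartite. The following results are the most relevant to us.

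\begin{itemize}
\item[(A)] For semicomplete digraphs, being 5-strong implies being 2-linked (Bang-Jensen \cite{BJ}).
\item[(B)] For split digraphs and for semicomplete multipartite digraphs, being 6-strong implies being 2-linked (Chen, Bang-Jensen, Yan and Zhou \cite{CBYZ}).
\item[(C)] For digraphs with independence number $\alpha(D)\le a$, being $\lceil 2\cdot10^8a^5\log^2(a+1)k\rceil$-strong implies being $k$-linked (Zhou and Gao \cite{ZG}).
\end{itemize}

Bang-Jensen, Chen, Cheng and Yan \cite{BCCY} recently proposed leaving the direction of each path free.

\begin{Definition}
A digraph is {\bf unilaterally 2-linked} if, for all distinct vertices $s_1,t_1,s_2,t_2$, it has disjoint paths $P_1,P_2$ such that each $P_i$ runs from $s_i$ to $t_i$ or from $t_i$ to $s_i$.
\end{Definition}

They showed that connectivity alone does not force this weaker property either, and they found the exact connectivity that forces it in split digraphs. Our main purpose is to give a simple proof of the latter result.

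\begin{restatable}{theorem}{ThmSplit}\label{thm:split}
{\rm\cite{BCCY}} If a split digraph is $4$-strong, then it is unilaterally $2$-linked.
\end{restatable}

The proof in \cite[Sections 3 and 4]{BCCY}, which is the only one we know of, takes four paths for each pair of terminals and analyses how the two families intersect. It needs two local linkage lemmas, three cases for the position of the terminals, and seven claims. We apply Menger's theorem to different targets, obtaining two paths from $s_i$ to $t_i$ and a third path from $s_i$ to the \emph{wrong} terminal $t_{3-i}$. A single arc between the two third paths then gives the linkage, however the paths intersect.

The closest precedent is the proof of Claim 4.1 in \cite{BCCY}. It treats the special situation where $s_1$ lies on one of the chosen $(s_2,t_2)$-paths, by examining the arcs among $t_1$, a successor of $s_1$ and a successor of $s_2$. What is new here is the choice of paths, which makes this kind of comparison sufficient for the whole theorem.

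We also prove the other three connectivity theorems of \cite{BCCY}, two of them with better bounds.

\begin{restatable}{theorem}{ThmSmd}\label{thm:smd}
{\rm\cite{BCCY}} If a semicomplete multipartite digraph is $5$-strong, then it is unilaterally $2$-linked.
\end{restatable}

\begin{restatable}{theorem}{ThmCobip}\label{thm:cobip}
If a co-bipartite digraph is $5$-strong, then it is unilaterally $2$-linked.
\end{restatable}

\begin{restatable}{theorem}{ThmAlpha}\label{thm:alpha}
If a digraph $D$ with $\alpha(D)\le2$ is $13$-strong, then it is unilaterally $2$-linked.
\end{restatable}

In \cite{BCCY} the last two statements have 6 and 16 in place of 5 and 13, and Theorem \ref{thm:cobip} answers Problem 6.1 of that paper. The examples in \cite[Theorem 4.1 and Proposition 5.2]{BCCY} show that the bounds in Theorems \ref{thm:split}--\ref{thm:cobip} cannot be lowered.

Section \ref{sec:prelim} fixes notation and states Menger's theorem, the only outside result used in our proofs. Section \ref{sec:forks} contains two lemmas on 2-linkages, of which only the first is needed for Theorem \ref{thm:split}. The four theorems are proved in Sections \ref{sec:split}--\ref{sec:alpha}, and Section \ref{sec:remarks} closes with a problem.

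\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and may contain 2-cycles. Paths are directed, and disjoint means vertex-disjoint. We write $u\to v$ if $uv$ is an arc, $P[u,v]$ for the subpath of $P$ from $u$ to $v$, and $\circ$ for concatenation. Paths are {\bf internally disjoint} if no internal vertex of one lies on another. A digraph is {\bf $k$-strong} if it has more than $k$ vertices and stays strongly connected after the deletion of any set of fewer than $k$ vertices.

\begin{theorem}[Menger \cite{Menger}; see \cite{book}]\label{thm:menger}
Let $x$ be a vertex of a $k$-strong digraph.
\begin{itemize}
\item[(a)] For each vertex $y\ne x$ there are $k$ internally disjoint $(x,y)$-paths.
\item[(b)] For each set $Y$ of $k$ vertices other than $x$ there are $k$ paths from $x$, one to each vertex of $Y$, any two of which share only $x$.
\end{itemize}
\end{theorem}

Throughout, $s_1,t_1,s_2,t_2$ are distinct vertices of a digraph $D$, called the {\bf terminals}. An {\bf $i$-path} is an $(s_i,t_i)$-path or a $(t_i,s_i)$-path that avoids the other two terminals. The terminals are {\bf unlinked} if every 1-path meets every 2-path. Thus $D$ is unilaterally 2-linked exactly when no choice of terminals is unlinked. Being unlinked is unaffected by exchanging $s_i$ with $t_i$, or one pair with the other.

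\begin{observation}\label{obs:short}
If $D$ is $k$-strong and the terminals are unlinked, then every $i$-path has at least $k$ vertices.
\end{observation}

Indeed, after the deletion of a shorter $i$-path, the other two terminals would still be joined by a path.

\section{2-linkages from forks}\label{sec:forks}

\begin{Definition}
A {\bf fork at $s_i$} is a triple $(P_i,P_i',W_i)$ of internally disjoint paths that start at $s_i$ and have no terminal as an internal vertex, such that $P_i$ and $P_i'$ end at $t_i$ and $W_i$ ends at $t_{3-i}$.
\end{Definition}

\begin{lemma}\label{lem:fork}
For $i=1,2$, let $(P_i,P_i',W_i)$ be a fork at $s_i$, and let $u_i$ be an internal vertex of $W_i$ such that $W_i[s_i,u_i]$ meets at most one of $P_{3-i},P_{3-i}'$. If $u_1$ and $u_2$ are equal or adjacent, then $D$ has disjoint $(s_1,t_1)$- and $(s_2,t_2)$-paths.
\end{lemma}

\begin{proof}
By symmetry we may assume that $u_1=u_2$ or $u_1\to u_2$, and that $W_1[s_1,u_1]$ misses $P_2$. By the definition of a fork, $W_2[u_2,t_1]$ misses $P_2$ as well. Hence $W_1[s_1,u_1]$ followed by $W_2[u_2,t_1]$ is a walk that contains an $(s_1,t_1)$-path disjoint from $P_2$.
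\end{proof}

The rest of this section is not used for split digraphs. A path $v_1\ldots v_r$ is {\bf minimal} if $v_a\not\to v_b$ whenever $b\ge a+2$. A {\bf $k$-grid} consists of $k$ internally disjoint minimal $(s_1,t_1)$-paths in $D-\{s_2,t_2\}$, its {\bf rows}, and $k$ internally disjoint minimal $(s_2,t_2)$-paths in $D-\{s_1,t_1\}$, its {\bf columns}. If $D$ is $(k+2)$-strong and the terminals are unlinked, then Theorem \ref{thm:menger}(a) gives a $k$-grid after taking shortcuts.

A {\bf crossing} is a vertex lying on both a row and a column. Suppose that every row meets every column. The {\bf beginning} of a row or column is the set of its internal vertices up to and including its first crossing. Its {\bf ending} is the set of its internal vertices from its last crossing onwards. The next proof reroutes a path at a last crossing, a standard device in this area \cite{BJ,CBYZ,BCCY}.

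\begin{lemma}\label{lem:grid}
Suppose that $D$ has no disjoint $(s_1,t_1)$- and $(s_2,t_2)$-paths. Then every $3$-grid has a row and a column whose beginnings are disjoint and have no arc between them. The same statement holds for endings.
\end{lemma}

\begin{proof}
Let $w$ be the last crossing of some column $Q$, and let $P$ be the row through $w$. The other two rows and $W_1=P[s_1,w]\circ Q[w,t_2]$ form a fork at $s_1$. Every vertex $u_1$ in the beginning of $P$ is an internal vertex of $W_1$, and $W_1[s_1,u_1]$ meets at most one column. Exchanging rows and columns, we obtain a fork at $s_2$ and a column whose beginning has the corresponding property. By Lemma \ref{lem:fork}, no vertex of one of these beginnings is equal or adjacent to a vertex of the other. For endings, reverse all arcs and exchange $s_i$ with $t_i$ for $i=1,2$.
\end{proof}

\section{Unilateral 2-linkages in split digraphs}\label{sec:split}

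\ThmSplit*

\begin{proof}
Suppose that a 4-strong split digraph $D=(V_1,V_2;A)$ has unlinked terminals. By Observation \ref{obs:short}, $s_i$ and $t_i$ are nonadjacent, so they do not both lie in $V_2$. We may therefore assume that $s_1,s_2\in V_1$. Then all neighbours of $s_1$ and $s_2$ lie in $V_2$.

Let $\{i,j\}=\{1,2\}$. We construct a fork $(P_i,P_i',W_i)$ at $s_i$ in which $W_i$ has an internal vertex. Add a new vertex $t'$ with the same in- and out-neighbours as $t_i$. It has at least four of each, so the digraph remains 4-strong. Apply Theorem \ref{thm:menger}(b) to $s_i$ and $\{t_i,t',t_j,s_j\}$, and identify $t'$ with $t_i$. This gives four internally disjoint paths from $s_i$ in $D$, with no terminal as an internal vertex: two paths $P_i,P_i'$ to $t_i$, a path $R$ to $t_j$ and a path $R'$ to $s_j$.

If $t_j\in V_1$, then $R$ has an internal vertex, and we take $W_i=R$. If $t_j\in V_2$, let $x$ be the predecessor of $s_j$ on $R'$. Then $x\in V_2$, so $x$ is an internal vertex of $R'$ and is adjacent to $t_j$. Observation \ref{obs:short} excludes the path $t_jxs_j$. Hence $x\to t_j$, and we take $W_i=R'[s_i,x]\circ xt_j$.

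Let $u_i$ be the successor of $s_i$ on $W_i$. It is not a terminal, so the path $s_iu_i$ meets at most one of $P_j,P_j'$. Both $u_1$ and $u_2$ lie in $V_2$, so they are equal or adjacent. Lemma \ref{lem:fork} now gives a 1-path and a 2-path that are disjoint, a contradiction.
\end{proof}

\section{Unilateral 2-linkages in semicomplete multipartite digraphs}\label{sec:smd}

The proof in this section is that of \cite[Section 5]{BCCY}, condensed by a labelling and a parity count. Call the first and last internal vertices of a path its {\bf outer} vertices, and its other internal vertices {\bf middle} vertices.

\ThmSmd*

\begin{proof}
Suppose that the terminals are unlinked, and take a 3-grid. By Observation \ref{obs:short}, every $i$-path has at least five vertices. In particular $s_i$ and $t_i$ lie in a common partite set $C_i$.

Consider a row ($i=1$) or a column ($i=2$). Its outer vertices lie outside $C_i$. Each middle vertex $v$ lies in $C_i$, as otherwise minimality would force the path $t_ivs_i$. Since $C_i$ is independent, there is exactly one middle vertex. So every row and column has three internal vertices, all of them are crossings, and each row meets each column exactly once. Write the rows as $s_1x_hm_hy_ht_1$ for $h=1,2,3$, and give $x_h,m_h,y_h$ the labels $1,2,3$, respectively.

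Labels never increase along a column. Indeed, if they increased along an arc $uv$, we could follow the row of $u$ up to $u$ and then the row of $v$ from $v$. This 1-path would have at most three internal vertices, two of them in one column, and so it would miss a column.

As $C_1$ is independent, it follows that each column has at most one label 2, and hence exactly one. So each column reads $211$, $321$ or $332$. The total number of labels 1 is odd, so some column reads $321$. Its middle vertex lies in $C_1\cap C_2$, whence $C_1=C_2$. Now the middle vertex of every column has label 2, and every column reads $321$.

Number the rows so that $s_2y_1m_2x_3t_2$ is a column. The vertices $x_1\notin C_1$ and $m_2\in C_1$ are adjacent. If $m_2\to x_1$, then the 2-path $s_2y_1m_2x_1t_2$ misses the third row. If $x_1\to m_2$, then the 1-path $s_1x_1m_2y_2t_1$ misses the column through $x_2$. Either way we have a contradiction.
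\end{proof}

\section{Unilateral linkages in co-bipartite digraphs}\label{sec:cobip}

Property (ii) below, and the idea of letting two families of paths run in opposite directions, come from \cite[Section 6]{BCCY}. Lemma \ref{lem:grid} makes the matrix analysis there, and the reduction to split digraphs, unnecessary.

\ThmCobip*

\begin{proof}
Let $X$ and $Y$ be the two semicomplete parts, and suppose that the terminals are unlinked. By Observation \ref{obs:short}, $s_i$ and $t_i$ are nonadjacent, so we may assume that $s_1,s_2\in X$ and $t_1,t_2\in Y$. Every minimal $i$-path, say from $p$ to $q$, has the following properties.
\begin{itemize}
\item[(i)] If $v$ is an internal vertex in the part of $p$ and is not the successor of $p$, then $v\to p$. If $u$ is an internal vertex in the part of $q$ and is not the predecessor of $q$, then $q\to u$.
\item[(ii)] The path has no arc $uv$ from the part of $q$ to the part of $p$.
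\end{itemize}
Property (i) holds because the path is minimal and the parts are semicomplete. In (ii), both $u$ and $v$ would be internal vertices, so (i) would give the $i$-path $quvp$, contrary to Observation \ref{obs:short}.

Take a 3-grid. By Lemma \ref{lem:grid}, some row and some column have distinct nonadjacent first internal vertices. One of these two vertices lies in $Y$. So by (ii) some row or column $P_Y$ has all its internal vertices in $Y$. Using endings, we find in the same way a row or column $P_X$ with all its internal vertices in $X$. Since every row meets every column, $P_X$ and $P_Y$ are both rows or both columns. By symmetry we may assume that they are rows.

Now take three internally disjoint minimal $(t_2,s_2)$-paths in $D-\{s_1,t_1\}$. One of them, say $R$, avoids both the last internal vertex of $P_Y$ and the first internal vertex of $P_X$. As the terminals are unlinked, $R$ meets $P_Y$ in a vertex $u\in Y$ and $P_X$ in a vertex $v\in X$. By (i) for $P_Y$ and $P_X$, we have $t_1\to u$ and $v\to s_1$. By (ii) for $R$, the vertex $u$ precedes $v$ on $R$. Thus $t_1u\circ R[u,v]\circ vs_1$ is a 1-path that misses the other two $(t_2,s_2)$-paths, a contradiction.
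\end{proof}

\section{Unilateral linkages in digraphs of independence number 2}\label{sec:alpha}

The first two steps below, avoiding the outer vertices and dividing the middle vertices into two semicomplete sets, follow \cite[Section 7]{BCCY}. The last step replaces Lemma 7.1 of \cite{BCCY} and the auxiliary digraphs built there.

\ThmAlpha*

\begin{proof}
Suppose that the terminals are unlinked, and take an 11-grid. Some column contains at most two of the 22 outer vertices of the rows. Select it and discard two rows, including every row with an outer vertex on it. This leaves ten unselected columns and nine rows. Whenever $n$ unselected columns and $n-1$ rows remain, one of these columns contains at most one of the $2(n-1)$ outer vertices of these rows. Select it and discard one row, namely the row through that vertex if there is one. After four such steps, the five remaining rows $P_1,\ldots,P_5$ and the five selected columns $Q_1,\ldots,Q_5$ form a 5-grid in which every crossing is a middle vertex of its row.

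Let $M$ be the set of middle vertices of $P_1,\ldots,P_5$, and put
\[
S=\{v\in M: v\to s_1\},\qquad T=\{v\in M: t_1\to v\}.
\]
By Observation \ref{obs:short}, $S\cap T=\emptyset$ and $s_1,t_1$ are nonadjacent. As $\alpha(D)\le 2$, each $v\in M$ is adjacent to $s_1$ or $t_1$, while minimality excludes the arcs $s_1v$ and $vt_1$. Hence $M=S\cup T$, no vertex of $S$ is adjacent to $t_1$, and no vertex of $T$ is adjacent to $s_1$. Using $\alpha(D)\le2$ again, we see that $S$ and $T$ induce semicomplete digraphs.

On no row or column does a vertex $u\in T$ precede a vertex $v\in S$. On a row we could choose $u$ and $v$ consecutive, and $t_1uvs_1$ would contradict Observation \ref{obs:short}. On a column $Q$, the 1-path $t_1u\circ Q[u,v]\circ vs_1$ would miss the other columns.

For $h=1,\ldots,5$ choose a common vertex $z_h$ of $P_h$ and $Q_h$. Three of these, say $z_1,z_2,z_3$, all lie in $S$ or all lie in $T$. Consider the 3-grid formed by $P_1,P_2,P_3,Q_1,Q_2,Q_3$. In the first case the first crossing of each of its rows and columns lies in $S$. In the second case the last crossing of each lies in $T$. Both cases contradict Lemma \ref{lem:grid}.
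\end{proof}

\section{Remarks and an open problem}\label{sec:remarks}

The lemmas of Section \ref{sec:forks} hold in all digraphs and concern paths with prescribed directions. For example, by Lemma \ref{lem:grid} a 3-grid guarantees disjoint $(s_1,t_1)$- and $(s_2,t_2)$-paths whenever each out-neighbour of $s_1$ is equal or adjacent to each out-neighbour of $s_2$. This includes Lemma 3.2 of \cite{BCCY}.

We have no reason to think that the constant in Theorem \ref{thm:alpha} is optimal. Co-bipartite digraphs have independence number at most 2, so Theorem \ref{thm:cobip} suggests the following question.

\begin{problem}
Does Theorem \ref{thm:alpha} remain true with $5$ in place of $13$?
\end{problem}

\end{document}
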